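\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}
\newcommand{\dd}{\hbox{-}}
\newcommand{\vare}{\varepsilon}

\title{A short proof of Erd\H{o}s-Hajnal for holes with hats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ``hole-with-hat'' is formed from a cycle of length at least four by adding a vertex joined to the two ends of one edge.
Chudnovsky and Seymour showed that, for some constant $\vare>0$, every graph $G$ with no induced hole-with-hat has a clique
or stable set of size at least $|G|^\vare$.

We give a short proof from first principles. It shows that the chromatic number of such a graph is at most its stability
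number times its clique number, and so yields $\vare=1/3$, which is best possible.
\end{abstract}

\section{Introduction}

All graphs here are finite, without loops or parallel edges. We write $|G|$, $\alpha(G)$, $\omega(G)$ and $\chi(G)$ for the
number of vertices, the stability number, the clique number and the chromatic number of $G$. Erd\H{o}s and Hajnal~\cite{EH}
proposed the following, which is open in general:

\begin{thm}\label{EHconj}
{\bf Conjecture:} For each graph $H$ there is a constant $\vare>0$ such that $\max(\alpha(G),\omega(G))\ge |G|^\vare$
whenever $G$ has no induced subgraph isomorphic to $H$.
\end{thm}

An induced cycle with four or more vertices is a {\em hole}. A vertex outside a hole is a {\em hat} for it if it is adjacent
to two consecutive vertices of the hole and to none of the others. The hole and the hat together induce a {\em hole-with-hat}
(also called a {\em cap}), and a graph containing none is {\em hole-with-hat-free}. When the hole has length four we obtain the
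{\em house}, the complement of the five-vertex path $P_5$. As a step towards \ref{EHconj} for the house, Chudnovsky and
Seymour~\cite{CS} proved:

\begin{thm}\label{CSthm}
There is a constant $\vare>0$ such that $\max(\alpha(G),\omega(G))\ge |G|^\vare$ for all hole-with-hat-free graphs $G$.
\end{thm}

Our purpose is to give a simple proof of \ref{CSthm}, by way of a stronger statement:

\begin{thm}\label{mainthm}
Every hole-with-hat-free graph $G$ satisfies $\chi(G)\le \alpha(G)\omega(G)$.
\end{thm}

Since each colour class is stable, this gives $|G|\le \alpha(G)\chi(G)\le \alpha(G)^2\omega(G)$, and so \ref{CSthm} holds with
$\vare=1/3$. We will see in the last section that no larger value works.

We know of three earlier routes to \ref{CSthm}:
\begin{itemize}
\item The proof in~\cite{CS} takes a weighted minimal counterexample, and passes to a sparse part of it using theorems of
R\"odl~\cite{rodl} and of Bousquet, Lagoutte and Thomass\'e~\cite{BLT}. It then analyses the crossings in a family of
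decompositions, related to the amalgams of Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c~\cite{CCKV}.
\item Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS} showed that it is enough to exclude the house and the five-vertex hole
with a hat. Theirs is the shortest earlier proof we know. It combines R\"odl's theorem with a lemma that finds ``combs'' in
bipartite graphs, applied repeatedly in a minimal counterexample.
\item Nguyen, Scott and Seymour~\cite{NSS} showed that it is enough to exclude the house, adding two rounds of iterative
sparsification to those tools. Their theorem has recently been extended to the complements of all paths, by
Nguyen~\cite{nguyen} and by Huang, Zhou and Zhou~\cite{HZZ}.
\end{itemize}
The last two apply to larger classes of graphs than our argument does, since we exclude hats on holes of every length. In
return we need no density arguments and no decomposition theorem. The proof of \ref{mainthm} is an induction on $|G|$, and it
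quotes no other result.

Here is the idea. If $G$ is not complete, its vertex set splits into parts $B,C,D$, where $B$ is connected, $D$ is the set of
neighbours of $B$, and $C$ is nonempty and complete to $D$. We colour $B\cup D$ by induction, and the colouring extends to $C$
provided that at most $\alpha(D)\omega(D)$ colours appear on $D$. A single shortest-path argument shows that $D$ is made of
homogeneous sets, arranged like the complement of a comparability graph. Recolouring each of these sets economically then brings
the number of colours on $D$ down far enough.

Several of the ingredients have a history. The partition $B,C,D$ is a standard device for finding simplicial vertices in chordal
graphs, and is close to the ``moplexes'' of Berry and Bordat~\cite{BB}. Maffray, Trotignon and Vu\v{s}kovi\'c~\cite{MTV}, and
Aboulker, Charbit, Trotignon and Vu\v{s}kovi\'c~\cite{ACTV}, used it in other classes to find a vertex with a well-behaved
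neighbourhood. In particular, \cite{ACTV} characterizes the graphs in which the configuration of \ref{path} below never occurs
with each of $x,x',y$ having a neighbour in $B$. The proof of \ref{path} is akin to the path arguments in Section~2
of~\cite{CS}, and to a lemma of Meyniel (see~\cite{TV}). Also, \ref{count} is Mirsky's argument~\cite{mirsky} for partial
orders, with weights. Finally, Chudnovsky and Safra~\cite{bull} combined homogeneous sets with perfect neighbourhoods to prove
\ref{EHconj} for the bull.

\section{The neighbours of a connected set}

For $X\subseteq V(G)$, let $G[X]$ be the subgraph induced on $X$. We abbreviate $\alpha(G[X])$ to $\alpha(X)$, and likewise for
$\omega$ and $\chi$; all three are zero when $X=\emptyset$. A nonempty set $X$ is {\em connected} if $G[X]$ is connected. The
{\em anticomponents} of $X$ are the vertex sets of the components of the complement of $G[X]$. Two disjoint sets are
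{\em complete} to each other if all edges between them are present, and {\em anticomplete} if none is. A vertex outside $X$ is
{\em mixed} on $X$ if it has both a neighbour and a nonneighbour in $X$, and $X$ is a {\em homogeneous set} if no vertex is
mixed on it. Note that two disjoint homogeneous sets are either complete or anticomplete to each other.

Holes with hats enter the proof of \ref{mainthm} only through the next statement.

\begin{thm}\label{path}
Let $G$ be hole-with-hat-free, let $B\subseteq V(G)$ be connected, and let $v\in V(G)\setminus B$ have no neighbour in $B$. Let
$x,x',y$ be distinct neighbours of $v$, such that $xx'$ is the only edge among them and $y$ has a neighbour in $B$. Then $x$ and
$x'$ have the same neighbours in $B$.
\end{thm}
\Proof
Suppose that some vertex of $B$ is mixed on $\{x,x'\}$. Take a shortest path $p_1\dd\cdots\dd p_m$ of $G[B]$ such that $p_1$ is
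mixed on $\{x,x'\}$ and $p_m$ is adjacent to $y$ (possibly $m=1$). Put $p_{m+1}=y$ and $p_{m+2}=v$. Then
$p_1\dd\cdots\dd p_{m+2}$ is an induced path, and $p_1$ is its only vertex that is mixed on $\{x,x'\}$. By symmetry we may assume
that $p_1$ is adjacent to $x$ and not to $x'$.

Now $x$ is adjacent to $p_1$ and $p_{m+2}$, but not to $p_{m+1}$. Choose $i$ maximum such that $x$ is adjacent to all of
$p_1,\ldots,p_i$, and choose $j>i$ minimum such that $x$ is adjacent to $p_j$. Then $j\ge i+2$, and so
$x\dd p_i\dd\cdots\dd p_j\dd x$ is a hole. If $i\ge 2$, then $p_{i-1}$ is a hat for it. If $i=1$, then $x'$ is a hat for it,
because $x'$ is nonadjacent to $p_1$ and has the same neighbours as $x$ among $p_2,\ldots,p_j$. (See Figure~\ref{fig:hats}.)
Both are impossible. This proves \ref{path}.~\bbox

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,dot/.style={circle,fill=black,inner sep=1.5pt}]
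\node[dot,label=below:$p_{i-1}$] (a) at (0,0) {};
\node[dot,label=below:$p_i$] (b) at (1.2,0) {};
\node[dot] (c) at (2.2,0) {};
\node[dot,label=below:$p_j$] (d) at (4,0) {};
\node[dot,label=above:$x$] (x) at (2,1.4) {};
\draw (a)--(b)--(c) (a)--(x)--(b) (x)--(d);
\draw[dashed] (c)--(d);
\node[dot,label=below:$p_1$] (e) at (7,0) {};
\node[dot] (f) at (8,0) {};
\node[dot,label=below:$p_j$] (g) at (9.8,0) {};
\node[dot,label=above:$x$] (z) at (8.4,1.4) {};
\node[dot,label=above:$x'$] (w) at (10.2,1.4) {};
\draw (f)--(e)--(z)--(g)--(w)--(z);
\draw[dashed] (f)--(g);
\end{tikzpicture}
\caption{The cases $i\ge 2$ and $i=1$ in the proof of \ref{path}. Dashed lines are paths.}\label{fig:hats}
\end{figure}

Let us call a sequence $M_1,\ldots,M_k$ of pairwise disjoint nonempty subsets of $V(G)$ {\em transitive} if
\begin{itemize}
\item any two of its terms are complete or anticomplete to each other; and
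\item whenever $h<i<j$ and $M_i$ is anticomplete to both $M_h$ and $M_j$, the sets $M_h,M_j$ are anticomplete to each other.
\end{itemize}

\begin{thm}\label{parts}
Let $G$ be hole-with-hat-free, let $B\subseteq V(G)$ be connected, and let $D$ be the set of vertices outside $B$ that have a
neighbour in $B$. Suppose that some vertex outside $B\cup D$ is adjacent to every vertex of $D$. Then $D$ is the union of a
transitive sequence of homogeneous sets of $G[B\cup D]$.
\end{thm}
\Proof
Define the {\em type} of a vertex of $D$ to be its set of neighbours in $B$. By \ref{path}:

\step{1}{If two adjacent vertices of $D$ have different types, then every other vertex of $D$ is adjacent to at least one of them.}
Partition $D$ by type, and then partition each class into its anticomponents. Number the resulting sets $M_1,\ldots,M_k$ so that
those of the same type are consecutive. Distinct sets of the same type are complete to each other.

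Suppose that some $u\in (B\cup D)\setminus M_i$ is mixed on $M_i$. Then $u\in D$, and its type differs from that of $M_i$.
Since the complement of $G[M_i]$ is connected, there are nonadjacent $x,y\in M_i$ such that $u$ is adjacent to $x$ and not to $y$.
But then $y$ is adjacent to neither end of the edge $ux$, contrary to (1). Hence $M_1,\ldots,M_k$ are homogeneous sets of
$G[B\cup D]$, and so any two of them are complete or anticomplete.

Now let $h<i<j$, with $M_i$ anticomplete to $M_h$ and to $M_j$. Then $M_h,M_i$ have different types, and therefore, from the
numbering, $M_h,M_j$ have different types. An edge between $M_h$ and $M_j$, together with any vertex of $M_i$, would contradict
(1). So the sequence is transitive. This proves \ref{parts}.~\bbox

\section{Colouring}

We need one inequality, valid in every graph.

\begin{thm}\label{count}
If $M_1,\ldots,M_k$ is a transitive sequence with union $D$, then
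$$\sum_{1\le j\le k}\alpha(M_j)\omega(M_j)\le \alpha(D)\omega(D).$$
\end{thm}
\Proof
For each $j$, let $L_j$ be the union of the sets $M_i$ with $i<j$ that are anticomplete to $M_j$, and let $I_j$ be the set of
integers $t$ with
$$\alpha(L_j)<t\le \alpha(L_j\cup M_j).$$
Thus $I_j\subseteq\{1,\ldots,\alpha(D)\}$, and $|I_j|=\alpha(M_j)$ since $L_j$ is anticomplete to $M_j$. If $i<j$ and $M_i$ is
anticomplete to $M_j$, then $L_i\cup M_i\subseteq L_j$ by transitivity, and so $I_i\cap I_j=\emptyset$. Hence, for each $t$, the
sets $M_j$ with $t\in I_j$ are pairwise complete, and their clique numbers add up to at most $\omega(D)$. Summing over
$t=1,\ldots,\alpha(D)$ gives the inequality. This proves \ref{count}.~\bbox

Now we can prove \ref{mainthm}, stated again here:

\begin{thm}\label{mainthm2}
Every hole-with-hat-free graph $G$ satisfies $\chi(G)\le \alpha(G)\omega(G)$.
\end{thm}
\Proof
We use induction on $|G|$, and write $q=\alpha(G)\omega(G)$. The result is clear for complete graphs, so we assume that $G$ has
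two nonadjacent vertices. Hence there is a connected set $B$ such that some vertex outside $B$ has no neighbour in $B$; choose $B$
maximal with this property. Let $D$ be the set of vertices outside $B$ with a neighbour in $B$, and let
$C=V(G)\setminus(B\cup D)$. Then $B$ and $C$ are nonempty and anticomplete, so the inductive hypothesis applies to every subset of
$B\cup D$, and to $C$.

\step{1}{$C$ is complete to $D$.}
If $c\in C$ and $d\in D$ are nonadjacent, then $B\cup\{d\}$ is connected and contains no neighbour of $c$, contrary to the
maximality of $B$. This proves (1).

\step{2}{$G[B\cup D]$ has a $q$-colouring in which at most $\alpha(D)\omega(D)$ colours appear on $D$.}
By (1) and \ref{parts}, $D$ is the union of a transitive sequence $M_1,\ldots,M_k$ of homogeneous sets of $G[B\cup D]$. Take a
$q$-colouring of $G[B\cup D]$, which exists by induction. For each $i$ in turn, recolour $G[M_i]$ using just $\chi(M_i)$ of the
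colours that currently appear on it. The colouring stays proper, because a vertex of $(B\cup D)\setminus M_i$ with a neighbour in
$M_i$ is adjacent to all of $M_i$, and so has none of these colours. At the end, the number of colours on $D$ is at most
$$\sum_{1\le i\le k}\chi(M_i)\le \sum_{1\le i\le k}\alpha(M_i)\omega(M_i)\le \alpha(D)\omega(D),$$
by induction and \ref{count}. This proves (2).

\bigskip

By induction $\chi(C)\le\alpha(C)\omega(C)$, and by (1), $\omega(C)+\omega(D)\le \omega(G)$. Consequently
$$\chi(C)+\alpha(D)\omega(D)\le \alpha(G)\bigl(\omega(C)+\omega(D)\bigr)\le q.$$
So in the colouring of (2), at least $\chi(C)$ of the $q$ colours are missing from $D$. Use them to colour $G[C]$. Since $C$ is
anticomplete to $B$, this gives a $q$-colouring of $G$. This proves \ref{mainthm2}, and hence \ref{CSthm} with
$\vare=1/3$.~\bbox

\section{Sharpness and weights}

We finish with two supplements, neither of which is needed for \ref{CSthm}. To {\em substitute} a graph $H$ for a vertex $v$ of
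$G$ is to replace $v$ by a copy of $H$, complete to the neighbours of $v$ and anticomplete to the other vertices.

\begin{thm}\label{subst}
The class of hole-with-hat-free graphs is closed under substitution.
\end{thm}
\Proof
It is enough to show that a hole-with-hat $F$ has no homogeneous set $X$ with $1<|X|<|F|$. This property is well known for $P_5$
(and hence for the house), and for cycles of length at least five. So let $F$ consist of a hole $K$ of length at least five and a
hat $z$, and suppose that $X$ exists. Since $z$ is mixed on $V(K)$, we have $X\ne V(K)$. Thus $X\cap V(K)$ is a homogeneous set of
$K$ different from $V(K)$, and so $X=\{u,z\}$ for some $u\in V(K)$. But then $z$ is adjacent to both neighbours of $u$ in $K$,
which are not consecutive, a contradiction. This proves \ref{subst}.~\bbox

\begin{thm}\label{sharp}
The statement of \ref{CSthm} is false for every $\vare>1/3$.
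\end{thm}
\Proof
Kim~\cite{kim} proved that, for some $c>0$ and all large $k$, there is a triangle-free graph with at least $ck^2/\log k$ vertices
and no stable set of size $k$. Substitute a complete graph on $k$ vertices for each of its vertices. By \ref{subst} the resulting
graph $G$ is hole-with-hat-free. It satisfies $|G|\ge ck^3/\log k$ and $\max(\alpha(G),\omega(G))\le 2k$, and $2k<|G|^\vare$ when
$k$ is large. This proves \ref{sharp}.~\bbox

In~\cite{CS}, \ref{CSthm} is deduced from a weighted form: for some $\beta\ge1$, every hole-with-hat-free graph is
{\em $\beta$-narrow}. This means that $\sum_v f(v)^\beta\le 1$ for every nonnegative function $f$ on the vertices whose sum over
each perfect induced subgraph is at most one. Cliques and stable sets induce perfect graphs, so the next result gives this with
$\beta=3$. The proof is the usual tensor power trick.

\begin{thm}\label{narrow}
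Let $G$ be hole-with-hat-free, and let $f$ be a nonnegative function on $V(G)$ whose sum over each clique and each stable set is
at most one. Then $\sum_{v\in V(G)} f(v)^3\le 1$.
\end{thm}
\Proof
Let $G_1=G$, and for $m\ge 2$ obtain $G_m$ by substituting $G_{m-1}$ for every vertex of $G$. By \ref{subst}, $G_m$ is
hole-with-hat-free. Its vertices are the sequences $(v_1,\ldots,v_m)$ of vertices of $G$; give each the weight
$f(v_1)\cdots f(v_m)$. By induction on $m$, every clique and every stable set of $G_m$ has total weight at most one. So for $w>0$,
the set $X$ of vertices of weight exactly $w$ satisfies $\alpha(X),\omega(X)\le 1/w$, and hence $|X|\le w^{-3}$ by \ref{mainthm2}.
The weight of a sequence depends only on how often each vertex of $G$ occurs in it, so there are at most $(m+1)^{|G|}$ different
weights. Summing the cubes of the weights of all vertices of $G_m$, we obtain
$$\Bigl(\sum_{v\in V(G)} f(v)^3\Bigr)^m\le (m+1)^{|G|}.$$
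Now take $m$th roots and let $m\to\infty$. This proves \ref{narrow}.~\bbox

\end{document}
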